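\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Properly colored cycles and paths in edge-colored complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subgraph of an edge-colored graph is {\it properly colored} if no two adjacent edges of it have the same color.
For all $n\geq k\geq 4$, we show that the maximum number of colors in an edge-coloring of $K_n$ without a properly colored cycle of length $k$ is
$$\max\left\{\binom{k-1}{2}+n-k+1,\ an-\binom{a+1}{2}+r+1\right\},$$
where $k-1=3a+r$ and $0\leq r\leq 2$.
We also determine the corresponding maximum for paths on $k$ vertices, for all $n\geq k\geq 6$.
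Neither result requires $n$ to be large, so both include the range in which a rainbow clique is the best construction.

This proves in full a conjecture of Fang, Gy\H{o}ri and Xiao, which refines a 1996 conjecture of Manoussakis, Spyratos, Tuza and Voigt.
\end{abstract}

\section{Introduction}
In 1959, Erd\H{o}s and Gallai~\cite{erga} bounded the number of edges in a graph without long paths or long cycles.
The exact results for connected and $2$-connected graphs, due to Kopylov~\cite{ko}, involve two competing constructions: a large clique, and a small set of vertices joined to all others.
Erd\H{o}s, Simonovits and S\'os~\cite{ersiso} asked the analogous questions for edge-colorings of $K_n$, where one counts colors and looks for a {\it rainbow} subgraph, that is, one without a repeated color.
Their conjecture on cycles was proved by Montellano-Ballesteros and Neumann-Lara~\cite{mone}.
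Their conjecture on paths was proved for large $n$ by Simonovits and S\'os~\cite{siso}, and for all $n$ by Yuan~\cite{yu}.

In 1996, Manoussakis, Spyratos, Tuza and Voigt~\cite{masptuvo} raised these questions for {\it properly colored} subgraphs, in which only adjacent edges must have different colors.
Let $\pr(n,H)$ be the maximum number of colors in an edge-coloring of $K_n$ without a properly colored copy of $H$, and let $C_k$ and $P_k$ be the cycle and the path on $k$ vertices.
They proved that $\pr(n,C_n)=\binom{n-1}{2}+1$ and conjectured a formula for $\pr(n,C_k)$, again with two competing constructions.
Fang, Gy\H{o}ri and Xiao~\cite{fagyxi} improved the lower bound slightly and revised the conjecture accordingly.
For $\ell=3a+r$ with $0\leq r\leq 2$, let
$$g(n,\ell)=an-\binom{a+1}{2}+r+1.$$

\begin{conjecture}[Fang et al.~\cite{fagyxi}]\label{conj}
If $n\geq k\geq 4$, then $\pr(n,C_k)=\max\left\{\binom{k-1}{2}+n-k+1,\ g(n,k-1)\right\}$.
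\end{conjecture}

The case $k=4$ is due to Li, Broersma and Zhang (see~\cite{fagyxi}) and to Xu, Magnant and Zhang~\cite{xumazh}, and the cases $k\in\{5,6\}$ are proved in~\cite{fagyxi}.
For large $k$, the first term of the maximum is the larger one until $n$ reaches about $5k/3$, and the second term is the larger one from then on.
Our first result proves the conjecture in both ranges, for all $n$ and $k$.
We write $c(G)$ for the number of colors used in $G$.

\begin{theorem}\label{thm:cycles}
If $G$ is an edge-colored complete graph on $n$ vertices, $n\geq k\geq 4$, and
$$c(G)>\max\left\{\binom{k-1}{2}+n-k+1,\ g(n,k-1)\right\},$$
then $G$ contains a properly colored $C_k$.
\end{theorem}

The following colorings from~\cite{masptuvo,fagyxi} show that neither term can be lowered.
\begin{itemize}
\item Start with a rainbow $K_{k-1}$ and add the other vertices one at a time, joining each of them to all earlier vertices in a single new color.
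This uses $\binom{k-1}{2}+n-k+1$ colors, and every properly colored cycle lies in the initial clique.
\item For $n>\ell=3a+r\geq 3$, fix a set $A$ of $a$ vertices and $r$ further vertices $w_1,\dots,w_r$.
Give the edges meeting $A$ distinct colors.
For $i=1,\dots,r$, give all edges at $w_i$ that are still uncolored one new color, and give the remaining edges one last new color.
The resulting graph $B_{n,\ell}$ has $g(n,\ell)$ colors.
\end{itemize}
In a properly colored subgraph of $B_{n,\ell}-A$, the vertex $w_i$ of least index has degree at most one.
Hence $B_{n,\ell}-A$ has no properly colored cycle, and a properly colored path in it that contains $j$ of the vertices $w_i$ has at most $j+2$ vertices.
It follows that properly colored cycles in $B_{n,\ell}$ have at most $\ell$ vertices, and properly colored paths have at most $\ell+2$.

For paths, two extreme ranges have been studied.
It is shown in~\cite{masptuvo} that $\pr(n,P_n)=\binom{n-3}{2}+1$ for large $n$.
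Fang et al.~determined $\pr(n,P_k)$ for $k\leq 6$ and proved the following.

\begin{theorem}[Fang et al.~\cite{fagyxi}]\label{thm:fgx}
If $k\geq 27$ and $n\geq 2k^3$, then $\pr(n,P_k)=g(n,k-3)$.
\end{theorem}

Our second result covers all remaining values of $n$ and $k$.

\begin{theorem}\label{thm:paths}
If $G$ is an edge-colored complete graph on $n$ vertices, $n\geq k\geq 6$, and
$$c(G)>\max\left\{\binom{k-3}{2}+1,\ g(n,k-3)\right\},$$
then $G$ contains a properly colored $P_k$.
\end{theorem}

This is also best possible, as noted in~\cite{fagyxi}.
The second term is attained by $B_{n,k-3}$.
The first is attained by a rainbow $K_{k-3}$ with one extra color on all other edges, where a vertex outside the clique can only be an end of a properly colored path.

Our starting point is the method that Ehard and Mohr~\cite{ehmo} used for rainbow triangles and cliques.
Call a color of $G$ {\it private} to a vertex $v$ if all edges of this color are incident with $v$.
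The number of such colors is the {\it saturated degree} $d^s_G(v)=c(G)-c(G-v)$.
Deleting a vertex of small saturated degree preserves the hypothesis, so a smallest counterexample has no such vertex, and its private colors can then be used to build the desired subgraph.
This kind of induction also appears in~\cite{linixuzh}, and in~\cite{fagyxi} for cycles of length at most six.

Where the clique term dominates, the induction only shows that the minimum saturated degree $\delta^s(G)$ is at least two.
Our third result says that this is enough, and we derive Theorems~\ref{thm:cycles} and~\ref{thm:paths} from it.

\begin{theorem}\label{thm:sat}
If $G$ is an edge-colored complete graph on $n$ vertices with $\delta^s(G)\geq 2$ that contains no properly colored $C_k$, where $3\leq k\leq n$, then
\begin{enumerate}[label=(\roman*)]
\item $k>3\delta^s(G)$, and in particular $k\geq 7$, and
\item $c(G)\leq\max\left\{\binom{k-3}{2}+n-k+4,\ g(n,k-1)\right\}$.
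\end{enumerate}
\end{theorem}

Part (i) is a Dirac-type theorem: it gives properly colored cycles of all lengths from $3$ to $\min\{n,3\delta^s(G)\}$.
The graphs $B_{n,3a}$ show that the factor $3$ cannot be increased.

The proof borrows some further ideas.
The observation that a vertex outside a longest properly colored path can send new colors to only about every third vertex of the path is used in~\cite{fagyxi}.
Vertices that repeat the colors along a cycle are a familiar obstruction to extending it; see~\cite{bagu,fuma}.
Lemma~\ref{lem:cross} is a colored version of the usual argument with crossing chords, and we use convexity as in~\cite{ko}.

All graphs below are finite and simple, and $\chi(e)$ denotes the color of an edge $e$.
For a vertex $u$ of an oriented cycle, $u^+$ and $u^-$ denote its successor and its predecessor.
We often use without comment that a color private to $v$ differs from the color of every edge not containing $v$.

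Section~\ref{sec:cycles} contains the proofs of Theorems~\ref{thm:sat} and~\ref{thm:cycles}, and Section~\ref{sec:paths} contains the proof of Theorem~\ref{thm:paths}.

\section{Properly colored cycles in edge-colored complete graphs}\label{sec:cycles}
Until the end of the proof of Theorem~\ref{thm:sat}, let $G$ and $k$ be as in that theorem.
Two edges at a vertex $v$ with distinct colors private to $v$ lie in a properly colored triangle.
Hence we can fix an integer $\ell$ with $3\leq\ell<k$ such that
\begin{center}
$G$ contains a properly colored $C_\ell$, but no properly colored $C_{\ell+1}$.
\end{center}
A {\it pair} $(C,v)$ consists of an oriented properly colored cycle $C$ of length $\ell$ and a vertex $v$ not on $C$.
With respect to this pair, every vertex $u$ of $C$ has exactly one of three {\it types}.
It is {\it forward} for $v$ if $\chi(vu)=\chi(uu^+)$, {\it backward} for $v$ if $\chi(vu)=\chi(u^-u)$, and {\it neutral} for $v$ otherwise.
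Reversing the orientation of $C$ exchanges the first two types.
A color is {\it fresh} for $(C,v)$ if it occurs between $v$ and $C$ but on no edge of $C$.

We prepare the proof of Theorem~\ref{thm:sat} with four lemmas.

\begin{lemma}\label{lem:insert}
Let $(C,v)$ be a pair and let $u$ be a vertex of $C$.
If $u$ is not backward and $u^+$ is not forward, then $\chi(vu)=\chi(vu^+)$.
Moreover, either both vertices are neutral, or $u$ is forward and $u^+$ is backward.
\end{lemma}
\begin{proof}
Inserting $v$ between $u$ and $u^+$ gives a cycle of length $\ell+1$ that is properly colored at every vertex other than $v$.
Hence $\chi(vu)=\chi(vu^+)$.
If this color is $\chi(uu^+)$, then $u$ is forward and $u^+$ is backward.
Otherwise both are neutral.
\end{proof}

\begin{lemma}\label{lem:outside}
Let $C=u_1u_2\dots u_\ell$ be a properly colored cycle, with indices taken modulo $\ell$.
Let $Q$ be a properly colored path in $G-V(C)$ with $j$ vertices and ends $x$ and $y$, where $2\leq j<\ell$.
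Suppose that, for each end of $Q$, the color of the edge of $Q$ at this end does not occur between this end and $C$.
Then, for every $i$, the vertex $u_i$ is not neutral for $x$, and its type for $x$ equals the type of $u_{i+j}$ for $y$.
\end{lemma}
\begin{proof}
If $u_i$ is not backward for $x$, then $u_{i+j}$ is forward for $y$.
Indeed, otherwise replacing $u_{i+1},\dots,u_{i+j-1}$ by $Q$ gives a properly colored $C_{\ell+1}$.
The same holds with $x$ and $y$ exchanged.
Now consider the periodic sequence formed by the types of $u_i$ for $x$, of $u_{i+j}$ for $y$, of $u_{i+2j}$ for $x$, and so on.
If one term is not backward, then all later terms are forward.
By periodicity, either all terms are forward or all terms are backward.
\end{proof}

The next lemma is the place where we need $\delta^s(G)\geq 2$.

\begin{lemma}\label{lem:touch}
If $(C,v)$ is a pair, then every color of $G$ occurs on an edge with at least one end in $C$.
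In particular, every color private to $v$ is fresh for $(C,v)$.
\end{lemma}
\begin{proof}
Let $C=u_1u_2\dots u_\ell$ and $\lambda_i=\chi(u_iu_{i+1})$.
It suffices to show that every vertex outside $C$ has a private color on some edge to $C$.
The other end of such an edge is neutral, so Lemma~\ref{lem:outside} with $j=2$ then shows that the color of every edge of $G-V(C)$ also occurs on an edge meeting $C$.

Assume to the contrary that no color private to some vertex $w\notin V(C)$ occurs between $w$ and $C$.
Then there are $x,y\notin V(C)$ such that $wx$ and $wy$ have distinct colors private to $w$.
Neither color occurs on an edge meeting $C$, so Lemma~\ref{lem:outside} applies to the paths $wx$ and $wy$ in both directions.
Thus the type of $u_i$ for $x$ equals the type of $u_{i+2}$ for $w$, which equals the type of $u_{i+4}$ for $x$ and also the type of $u_i$ for $y$.
If $\ell\geq 4$, then the lemma applied to $xwy$ shows that $u_i$ and $u_{i+3}$ have the same type for $x$.
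For $\ell=3$ this is trivial.
So the types for $x$ are invariant under shifts by $3$ and by $4$.
Hence all vertices of $C$ have one and the same type for $x$ and for $w$, and this type is not neutral.
After reversing $C$ if necessary, we have
$$\chi(wu_i)=\chi(xu_i)=\lambda_i\quad\text{for all } i.$$

As $d^s_G(u_1)\geq 2$, some edge $u_1z$ has a color that is private to $u_1$ and different from $\lambda_1$.
Then $z\notin\{w,x,u_2\}$.
Also $z\neq u_\ell$, because $\lambda_\ell$ occurs on $wu_\ell$.
If $z\notin V(C)$, then
$$z\,u_1u_2\dots u_{\ell-2}\,w\,x\,z$$
is a properly colored $C_{\ell+1}$.
If $z=u_j$ with $3\leq j\leq \ell-1$, then
$$w\,u_{j-1}u_{j-2}\dots u_1\,u_ju_{j+1}\dots u_{\ell-1}\,x\,w$$
is a properly colored $C_{\ell+1}$.
Both contradict the choice of $\ell$.
\end{proof}

We can now describe an arbitrary pair $(C,v)$.
It has at least two fresh colors, so by Lemma~\ref{lem:insert} not all vertices of $C$ are neutral.
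Call the maximal subpaths of $C$ consisting of neutral vertices {\it runs}, and the subpaths between consecutive runs {\it gaps}.
Lemma~\ref{lem:insert} yields the following facts.
\begin{enumerate}[label=(R\arabic*)]
\item\label{r1} All edges between $v$ and a run have the same color, the {\it color of the run}. Every fresh color is the color of a run.
\item\label{r2} Every gap begins with a forward vertex and ends with a backward vertex. Hence there are at most $\ell/3$ runs.
\end{enumerate}

\begin{lemma}\label{lem:cross}
Let $(C,v)$ be a pair, and let $u$ and $w$ be vertices of $C$ with $\chi(vu)\neq\chi(vw)$.
\begin{enumerate}[label=(\alph*)]
\item If neither of them is backward, then $\chi(u^+w^+)\in\{\chi(u^+u^{++}),\chi(w^+w^{++})\}$.
\item If neither of them is forward, then $\chi(u^-w^-)\in\{\chi(u^-u^{--}),\chi(w^-w^{--})\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is trivial if $u$ and $w$ are consecutive on $C$.
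Otherwise, the cycle
$$u\,v\,w\,w^-\dots u^+\,w^+w^{++}\dots u$$
has length $\ell+1$ and is properly colored at all vertices except possibly $u^+$ and $w^+$, which implies (a).
Reversing $C$ gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
By Lemma~\ref{lem:touch}, \ref{r1} and \ref{r2}, every pair $(C,v)$ satisfies $d^s_G(v)\leq\ell/3$.
As $\ell<k$, this proves (i).

For (ii), write $\ell=3a+r$ with $0\leq r\leq 2$, and let
$$h(j)=\binom{\ell-2j}{2}+j(n-\ell+2j).$$
The bound in (ii) is nondecreasing in $k$ for $7\leq k\leq n$, so it suffices to prove it with $\ell+1$ in place of $k$.
Since $h(a)=an-\binom{a+1}{2}+\binom{r}{2}$, our goal becomes
\begin{equation}\label{eq:goal}
c(G)\leq M:=\max\{h(1)+1,\ h(a)+\varepsilon\},\qquad\text{where }
\varepsilon=\begin{cases}1&\text{if } r=0,\\ 2&\text{if } r\in\{1,2\}.\end{cases}
\end{equation}

Choose a pair $(C,v)$ whose number $b$ of fresh colors is as large as possible, so $2\leq b\leq a$.
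Unless we say otherwise, types refer to this pair.
Select one run of each fresh color.
Removing the selected runs from $C$ leaves $b$ paths $I_1,\dots,I_b$, each of which begins with a forward vertex and ends with a backward vertex.
Let $x_i$ be the last vertex of the maximal initial segment of $I_i$ consisting of forward vertices.
Let $y_i$ be the first vertex of the maximal final segment of $I_i$ consisting of backward vertices.
By Lemma~\ref{lem:insert}, $x_i^+$ is backward and $y_i^-$ is forward.
Put
\begin{align*}
\alpha(x_i)&=\chi(x_i^-x_i), & \beta(x_i)&=\chi(x_ix_i^+)=\chi(vx_i)=\chi(vx_i^+),\\
\alpha(y_i)&=\chi(y_iy_i^+), & \beta(y_i)&=\chi(y_i^-y_i)=\chi(vy_i)=\chi(vy_i^-).
\end{align*}
Let $X=\{x_1,\dots,x_b\}$ and $Y=\{y_1,\dots,y_b\}$.
Reversing $C$ exchanges the roles of $X$ and $Y$.

Call $x_i$ {\it outer} if it is the first vertex of $I_i$, and call $y_i$ {\it outer} if it is the last vertex of $I_i$.
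The other vertices of $X\cup Y$ are {\it inner}.
For $x\in X$, the color $\chi(vx^-)$ is the fresh color of a selected run if $x$ is outer, and it is $\alpha(x)$ if $x$ is inner.
Call $I_i$ {\it long} if $x_i^+\neq y_i$.
In this case $x_i^+$ and $y_i^-$ are two distinct vertices between $x_i$ and $y_i$, and otherwise $\beta(x_i)=\beta(y_i)$.
If $p$ denotes the number of inner vertices and $q$ the number of long paths, then counting the vertices of $C$ gives
\begin{equation}\label{eq:count}
3b+p+2q\leq\ell.
\end{equation}

Let $T=V(C)\setminus(X\cup Y)$ and $D=V(G)\setminus T$, so that $h(b)=\binom{|T|}{2}+b|D|$.
For $z\in X\cup Y$, let $C_z$ be obtained from $C$ by replacing $z$ with $v$.
This cycle is properly colored.
Indeed, if $z\in X$, then $z^-$ is not backward, $z^+$ is not forward, and $\chi(vz^-)\neq\beta(z)=\chi(vz^+)$, and the case $z\in Y$ is symmetric.
For $z\notin V(C)$, let $C_z=C$.
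Thus $(C_z,z)$ is a pair for every $z\in D$.
Finally, let
$$L=\{\alpha(z),\beta(z): z\in X\cup Y\}.$$

\begin{claim}\label{cl:colors}
Every color of $G$ occurs in $G[T]$, or is fresh for $(C_z,z)$ for some $z\in D$, or belongs to $L$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:touch}, it suffices to consider an edge that meets $C$ and does not lie in $G[T]$.
Such an edge joins some $z\in D$ to a vertex of $C_z$.
So its color is fresh for $(C_z,z)$ or occurs on $C_z$.
A color on $C_z$ is fresh for $(C,v)$ or occurs on $C$.
Every edge of $C$ lies in $G[T]$ or has its color in $L$.
\end{proof}

\begin{claim}\label{cl:meet}
If $z$ and $z'$ are distinct vertices that both lie in $X$ or both lie in $Y$, then $\beta(z)\in\{\alpha(z'),\beta(z')\}$, or $\beta(z')=\alpha(z)$, or both vertices are inner and $\alpha(z)=\alpha(z')$.
\end{claim}
\begin{proof}
By symmetry, let $z,z'\in X$.
We may assume that $\beta(z)\neq\beta(z')$, and that the last alternative fails.
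The latter means that $\chi(vz^-)\neq\chi(vz'^-)$.
Lemma~\ref{lem:cross}(a) applied to $z^-$ and $z'^-$ gives $\chi(zz')\in\{\beta(z),\beta(z')\}$.
Lemma~\ref{lem:cross}(b) applied to $z^+$ and $z'^+$ gives $\chi(zz')\in\{\alpha(z),\alpha(z')\}$.
As $\alpha(z)\neq\beta(z)$ and $\alpha(z')\neq\beta(z')$, the claim follows.
\end{proof}

\begin{case}
$b<a$.
\end{case}
By Claim~\ref{cl:colors} and the choice of $b$, we have $c(G)\leq h(b)+|L|$.
By Claim~\ref{cl:meet}, the $b$ sets $\{\alpha(x),\beta(x)\}$ with $x\in X$ pairwise intersect, so their union has at most $b+1$ elements.
The same holds for $Y$.
Hence $|L|\leq 2b+2$.
Equality requires that all paths $I_i$ are long, and then $\ell\geq 5b$ by~\eqref{eq:count}.

The function $h$ is a quadratic polynomial with leading coefficient $4$.
With $\theta=\frac{a-b}{a-1}\in(0,1)$, we therefore have
$$M\geq\theta\big(h(1)+1\big)+(1-\theta)\big(h(a)+\varepsilon\big)\geq h(b)+4(b-1)(a-b)+1,$$
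and the second inequality is strict if $r\neq 0$.
In particular, $M\geq h(b)+4b-3$.
This proves~\eqref{eq:goal} unless $b=2$ and $|L|=6$.
In that case $\ell\geq 10$, so $a\geq 4$ or $r\neq 0$.
Either way $M\geq h(2)+6$, and~\eqref{eq:goal} holds again.

\begin{case}
$b=a$.
\end{case}
For $z\in D$, let $\Gamma(z)$ be the set of colors of the runs of $(C_z,z)$, so $|\Gamma(z)|\leq a$ by~\ref{r2}.
Let $\Lambda$ be the set of colors of $G$ that neither occur in $G[T]$ nor belong to any set $\Gamma(z)$.
Then $\Lambda\subseteq L$ by Claim~\ref{cl:colors}, and
\begin{equation}\label{eq:tight}
c(G)\leq\binom{|T|}{2}+\Big|\bigcup_{z\in D}\Gamma(z)\Big|+|\Lambda|\leq h(a)+|\Lambda|.
\end{equation}
We show that $c(G)\leq h(a)+\varepsilon$.
Note that $p+2q\leq r$ by~\eqref{eq:count}.

\begin{claim}\label{cl:outer}
If $z\in X\cup Y$ is outer, then $\alpha(z)\notin\Lambda$.
Moreover, $\Lambda$ contains at most one color $\beta(x)$ with $x\in X$ outer, and at most one color $\beta(y)$ with $y\in Y$ outer.
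\end{claim}
\begin{proof}
Let $x\in X$ be outer.
The two edges of $C_x$ at $x^-$ are $x^{--}x^-$ and $x^-v$.
The first does not have color $\alpha(x)$ because $C$ is properly colored, and the second does not because its color is fresh for $(C,v)$.
So $x^-$ is neutral with respect to $(C_x,x)$, and $\alpha(x)\in\Gamma(x)$.
The argument for $Y$ is symmetric.
The second statement now follows from Claim~\ref{cl:meet}.
\end{proof}

If $p=0$, then $|\Lambda|\leq 2$ by Claim~\ref{cl:outer}.
If in addition $r=0$, then $q=0$, so $\beta(x_i)=\beta(y_i)$ for all $i$ and $|\Lambda|\leq 1$.
Thus we may assume that $p\geq 1$.
Then $\varepsilon=2$ and $q=0$, so $\beta(x_i)=\beta(y_i)$ for all $i$.

First suppose that all inner vertices lie in the same one of the sets $X$ and $Y$, say in $X$.
Applying Claim~\ref{cl:outer} to $Y$, we see that $\Lambda$ contains at most one of the colors $\beta(z)$ with $z\in X\cup Y$.
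Its only other possible elements are the colors $\alpha(x)$ with $x$ inner.
So $|\Lambda|\leq 2$ if $p=1$.
If there are two inner vertices $x$ and $x'$, then equality holds in~\eqref{eq:count}, so $x^{--}$ and $x'^{--}$ lie in distinct selected runs.
By Lemma~\ref{lem:cross}(a), the edge $x^-x'^-$ of $G[T]$ has color $\alpha(x)$ or $\alpha(x')$.
Again $|\Lambda|\leq 2$.

It remains to consider the case of one inner vertex $x\in X$ and one inner vertex $y\in Y$.
Then $r=2$, and equality holds in~\eqref{eq:count}.
Hence $s=x^{--}$ and $t=y^{++}$ lie in selected runs, and $x^-,y^+\in T$.
Suppose that $x'\in X$ is outer and $\beta(x')\in\Lambda$.
By Claims~\ref{cl:meet} and~\ref{cl:outer}, either $\beta(x')\in\{\alpha(x),\beta(x)\}$ or $\beta(x)=\alpha(x')\notin\Lambda$.
Consequently, $\Lambda$ contains at most two of the colors $\alpha(z),\beta(z)$ with $z\in X$.
Its only other possible element is $\alpha(y)$.
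Thus $|\Lambda|\leq 3$, and equality implies $\alpha(y)\in\Lambda$ and, by symmetry, $\alpha(x)\in\Lambda$.

Assume now that $c(G)>h(a)+2$.
Then $|\Lambda|=3$, and equality holds throughout~\eqref{eq:tight}.
So the sets $\Gamma(z)$ are pairwise disjoint, and each has $a$ elements.

\begin{claim}\label{cl:sx}
The color $\chi(sx)$ differs from $\chi(s^-s)$, from $\alpha(x)$, and from $\chi(vs)$.
\end{claim}
\begin{proof}
In this proof, types refer to the pair $(C_x,x)$.
The vertices $s,x^-,v,x^+$ are consecutive on $C_x$.
Here $x^-$ and $v$ are forward and $x^+$ is backward, because $\chi(xx^-)=\chi(x^-v)=\alpha(x)$ and $\chi(xv)=\chi(vx^+)=\chi(xx^+)=\beta(x)$.
If $s$ were backward, then by~\ref{r2} the gap containing these four vertices would have at least five vertices.
As $(C_x,x)$ has $a$ runs, this would give $\ell\geq 3a+3$.
So $s$ is not backward, that is, $\chi(sx)\neq\chi(s^-s)$.

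If $s$ is forward, then $\chi(sx)=\chi(sx^-)$.
This differs from $\alpha(x)$ because $C$ is properly colored, and from $\chi(vs)$ because the latter is fresh for $(C,v)$.
If $s$ is neutral, then $\chi(sx)\in\Gamma(x)$, whereas $\alpha(x)\in\Lambda$ and $\chi(vs)\in\Gamma(v)$.
\end{proof}

Consider the cycle
$$s\;x\;x^-\;y^+\;y\dots x^+\;v\;t\dots s,$$
which follows $C$ backward from $y$ to $x^+$ and forward from $t$ to $s$; possibly $y=x^+$ or $t=s$.
It has length $\ell+1$, and we check that it is properly colored.
\begin{itemize}
\item At $s$ and at $x$, this is Claim~\ref{cl:sx}.
\item At $x^-$ and $y^+$, the color $\chi(x^-y^+)$ occurs in $G[T]$, whereas $\alpha(x),\alpha(y)\in\Lambda$.
\item At $y$, the two colors are $\alpha(y)$ and $\beta(y)$.
\item At $x^+$, if $x^+\neq y$, we use that $x^+$ is not forward for $v$.
\item At $v$, and at $t$ if $t\neq s$, we use that $\chi(vt)$ is fresh for $(C,v)$.
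\end{itemize}
At all other vertices the cycle agrees with $C$.
This contradicts the choice of $\ell$ and proves~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Fix $k\geq 4$ and let $f(n)$ denote the maximum in the statement.
Take a counterexample $G$ whose order $n\geq k$ is minimum.

Suppose that some vertex $v$ satisfies $d^s_G(v)\leq 1$.
If $n=k$, then $c(G)\leq\binom{k-1}{2}+1\leq f(n)$.
If $n>k$, then minimality gives $c(G)\leq c(G-v)+1\leq f(n-1)+1\leq f(n)$, since both terms of the maximum grow by at least one when $n$ grows by one.
Both are impossible, so $\delta^s(G)\geq 2$.

Theorem~\ref{thm:sat} now gives $k\geq 7$ and a bound on $c(G)$.
As $\binom{k-3}{2}+3\leq\binom{k-1}{2}$, this bound is at most $f(n)$, a contradiction.
\end{proof}

\section{Properly colored paths in edge-colored complete graphs}\label{sec:paths}
We derive Theorem~\ref{thm:paths} from Theorem~\ref{thm:sat} by the standard device of adding a universal vertex.
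Spanning paths need a separate argument, for which we use the following lemma.

\begin{lemma}\label{lem:two}
If an edge-colored complete graph on $n$ vertices contains a properly colored $C_{n-2}$, then it contains a properly colored $P_n$.
\end{lemma}
\begin{proof}
Let $C$ be such a cycle, let $x$ and $y$ be the other two vertices, and let $\gamma=\chi(xy)$.
Suppose that $\chi(xu)\neq\gamma$ for some vertex $u$ of $C$.
Then we start with $yxu$ and continue around $C$ along an edge at $u$ whose color is not $\chi(xu)$.
By symmetry, we may therefore assume that all edges from $x$ and $y$ to $C$ have color $\gamma$.
Delete an edge of $C$, choosing one of color $\gamma$ if there is one.
Neither end edge of the resulting path has color $\gamma$, so we can attach $x$ to one end and $y$ to the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Fix $k\geq 6$, and take a counterexample $G$ whose order $n\geq k$ is minimum.

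\setcounter{claim}{0}
\begin{claim}\label{cl:zero}
Some vertex $v_1$ satisfies $d^s_G(v_1)=0$, and $n=k$.
\end{claim}
\begin{proof}
Assume that $\delta^s(G)\geq 1$.
Form $G'$ by joining a new vertex to all vertices of $G$, using $n$ distinct new colors.
Then $\delta^s(G')\geq 2$.
Moreover, $G'$ has no properly colored $C_{k+1}$, since deleting a suitable vertex from such a cycle would leave a properly colored $P_k$ in $G$.
By Theorem~\ref{thm:sat},
$$c(G)+n\leq\max\left\{\binom{k-2}{2}+n-k+4,\ g(n+1,k)\right\}=n+\max\left\{\binom{k-3}{2}+1,\ g(n,k-3)\right\},$$
contrary to the hypothesis.
So $v_1$ exists.
If $n>k$, then $G-v_1$ is a smaller counterexample.
\end{proof}

\begin{claim}\label{cl:clique}
$c(G)=\binom{k-3}{2}+2$, and $G$ contains a rainbow $K_{k-3}$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:two}, $G$ has no properly colored $C_{k-2}$.
Let $H$ be an induced subgraph of $G$ on $k-1-j$ vertices with $c(H)\geq c(G)-j$, where $j\in\{0,1\}$.
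If $\delta^s(H)\geq 2$, then Theorem~\ref{thm:sat} gives $k\geq 9$ and
$$c(G)\leq j+\max\left\{\binom{k-5}{2}+5-j,\ g(k-1-j,k-3)\right\}\leq\max\left\{\binom{k-3}{2}+1,\ g(k,k-3)\right\},$$
which is false.
So $H$ has a vertex of saturated degree at most one.

Applying this to $G-v_1$ gives a vertex $v_2$, and applying it to $G-\{v_1,v_2\}$ gives a vertex $v_3$, such that
$c(G-\{v_1,v_2,v_3\})\geq c(G)-2\geq\binom{k-3}{2}$.
This graph has only $\binom{k-3}{2}$ edges, so equality holds and the graph is rainbow.
\end{proof}

Let $T$ be the vertex set of this rainbow clique, and let $D$ consist of the three other vertices.
For $k=6$, Claim~\ref{cl:clique} gives $c(G)=5<g(6,3)$, which is impossible.
Hence $|T|\geq 4$.

By Claim~\ref{cl:clique}, the edges meeting $D$ do not all have the same color.
Thus there are distinct $x,y\in D$ and a vertex $t\in T$ with $\chi(xy)\neq\chi(yt)$.
Let $z$ be the third vertex of $D$.
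At most one edge of $G[T]$ has color $\chi(yt)$, so we can choose $t'\in T\setminus\{t\}$ such that no edge from $t$ to $T\setminus\{t,t'\}$ has this color.
Since $T\setminus\{t,t'\}$ has at least two vertices, it contains a vertex $t''$ with $\chi(t''t')\neq\chi(t'z)$.
Now any spanning path $x\,y\,t\dots t''\,t'\,z$ of $G$ is a properly colored $P_k$, a contradiction.
\end{proof}

\section{Concluding remarks}
Together with the small cases treated in~\cite{ersiso,fagyxi}, Theorems~\ref{thm:cycles} and~\ref{thm:paths} determine $\pr(n,C_k)$ and $\pr(n,P_k)$ for all $n\geq k\geq 3$.
We have not characterized the extremal colorings.

It is natural to ask about host graphs that are not complete.
Let $m(G)$ denote the number of edges of $G$.
Does $m(G)+c(G)>\binom{n}{2}+\pr(n,C_k)$ always force a properly colored $C_k$?
This holds for $k=3$ by~\cite{linixuzh} and for $k=4$ by~\cite{xumazh}.
Our proof does not answer the question, because Lemma~\ref{lem:outside} uses all edges between the cycle and the ends of the path.

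Deleting vertices of small saturated degree does give the following weaker bound.
For $k=3$ it is the theorem of~\cite{linixuzh}, and for complete graphs it is due to Alon~\cite{al}.

\begin{proposition}
If $G$ is an edge-colored graph on $n$ vertices, $n\geq k\geq 3$, and $m(G)+c(G)>\binom{n}{2}+(k-2)n-\binom{k-1}{2}$, then $G$ contains a rainbow $C_k$.
\end{proposition}
\begin{proof}
Write $\bar d(v)$ for the number of vertices other than $v$ that are not adjacent to $v$ in the current graph.
Repeatedly delete a vertex with $d^s(v)\leq\bar d(v)+k-2$.
Deleting such a vertex from a graph of order $i+1$ lowers $m+c$ by at most $i+\min\{i,k-2\}$.
These terms add up to the bound in the statement, so the process stops at a nonempty graph in which $d^s(v)\geq\bar d(v)+k-1$ for all $v$.

In this graph, choose for every vertex $v$ a set $S(v)$ of $d^s(v)$ neighbors joined to $v$ in distinct private colors.
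Let $u_1$ maximize $\bar d$, and greedily choose a path $u_1\dots u_{k-1}$ with $u_{i+1}\in S(u_i)$ for all $i\leq k-2$.
The set $S(u_1)$ contains at most $k-2$ vertices of this path and at most $\bar d(u_1)$ non-neighbors of $u_{k-1}$.
Hence it contains a neighbor $u_k$ of $u_{k-1}$ outside the path.
On the cycle $u_1\dots u_k$, every edge other than $u_{k-1}u_k$ has a color that is private to one of its ends and differs from the color of the other cycle edge at that end.
So the cycle is rainbow.
\end{proof}

\end{document}
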